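\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]

\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\phat}{\hat p}
\newcommand{\lhat}{\hat\ell}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}
\newcommand{\delay}[1]{\mathcal{D}_P(#1)}
\newcommand{\KL}[2]{D(#1\,\|\,#2)}

\title{A Short Delay Analysis of Predictive-Mixture CuSum\\ using Fixed-Length Epochs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper revisits the detection delay of the Predictive-Mixture CuSum (PM-CuSum) procedure of Halme, Poor and Koivunen. We give a short, self-contained proof of their main theorem, with the same assumptions and remainder orders. The proof rests on one estimate: over a fixed epoch about as long as the delay, the expected Kullback-Leibler loss of the mixture is small, whatever happened before. The loss up to the alarm is then bounded by counting epochs. We also show that the overshoot assumption of the theorem can be replaced by a finite second moment of the true log-likelihood ratio.
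\end{abstract}

\section{Introduction}

Quickest change detection (QCD) asks how soon a change in the distribution of a data stream can be announced when false alarms must be rare. Suppose that the density changes from $q$ to $p$ and that the mean time to a false alarm must be at least $\gamma$. If both densities are known, Page's CuSum test \cite{Page} has the smallest worst-case delay, which is asymptotic to $\log\gamma/\KL{p}{q}$ \cite{Lorden,Moustakides}.

An unknown $p$ can be replaced in the CuSum recursion by an estimate formed from past data. Xie, Moustakides and Xie \cite{XMX} proved first-order optimality for parametric estimates from one sliding window. The approach was extended to density estimators in \cite{LV} and to generalized linear models in \cite{LeeXie}. Halme, Poor and Koivunen \cite{HPK} introduced PM-CuSum, which mixes windows of dyadic lengths using the Fixed Share algorithm \cite{HW}. Their main theorem says that if a window of length $w$ has Kullback-Leibler (KL) loss $O(w^{-\beta})$, then the second-order term of the delay is $O((\log\log\gamma)^2)$ for $\beta=1$ and $O((\log\gamma)^{1-\beta})$ for $\beta<1$.

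The difficulty is to sum the prediction losses up to the alarm, because the loss at time $n$ and the event that the test is still running depend on the same observations. The proof in \cite{HPK}, the only earlier one known to us, passes to an auxiliary unreflected statistic and splits the stopped loss into two signed sums by means of an oracle sequence of windows. One sum is controlled by a regret bound from \cite{AKCV}. The other is treated by the method of \cite{XMX}: it is extended one full window beyond the stopping time, decoupled using the finite range of dependence of its terms, and then corrected for the added terms.

In this paper, we observe that the losses need only be estimated over a deterministic interval. A worst-case analysis must in any case pay for learning $p$ from an arbitrary past. We pay this price again in every epoch of length about $\log\gamma$. The test runs for a bounded number of epochs on average, so only a constant factor is lost in the remainder. Since the conditional KL-loss of the mixture is non-negative, an unfinished epoch can be charged in full. Blocks of length of order $\log\gamma$ are familiar from first-order delay bounds such as Lai's \cite{Lai}, where they give a geometric tail for the delay. Here they are used to account for the prediction loss, which preserves the second-order rate.

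\subsubsection*{Contributions}
\begin{itemize}
\item We derive the delay bound of \cite[Theorem 3.2]{HPK}, in non-asymptotic form, from one lemma about a fixed epoch. The auxiliary statistic, the two-part splitting of the stopped loss, and the extension and correction argument are all removed.
\item We prove the same rates with a second moment condition in place of the overshoot assumption. That this assumption could be relaxed was conjectured in \cite[Appendix B]{HPK}. This extension is not used in the main proof.
\end{itemize}

Section~\ref{sec:problem} sets up the problem, Section~\ref{sec:pm} recalls the procedure and states the theorem, and Section~\ref{sec:conclusion} concludes. The new proof is in Appendix~\ref{app:main}. It is preceded by short proofs of two classical bounds, so that no result from the QCD or online learning literature is assumed. Appendix~\ref{app:overshoot} contains the extension.

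\subsubsection*{Notation}
Let $\calF_n=\sigma(X_1,\dots,X_n)$, with $\calF_0$ trivial, and let $u^+=\max\{u,0\}$. The post-change distribution $P$ is arbitrary but fixed. The symbols $\Pb_\nu,\Ex_\nu$ refer to a change to $P$ at time $\nu$, and $\Pb_\infty,\Ex_\infty$ to no change. Intervals of time consist of integers, and empty sums are zero. Implied constants may depend on $P$ and on the constants in the assumptions.

\section{Problem formulation}\label{sec:problem}

The observations $X_1,X_2,\dots$ are independent. They follow a known distribution $Q$ for $n<\nu$ and an unknown distribution $P\in\calP$ for $n\ge\nu$. These have densities $q$ and $p$ with respect to a common measure. As is implicit in \cite{HPK},
\[
I:=\KL{p}{q}\in(0,\infty).
\]
A detection procedure is a stopping time $T\ge1$ of $\{\calF_n\}$.

\medskip
\noindent\textbf{False Alarm Criterion.} The admissible procedures are those whose average run length (ARL) is at least $\gamma$, namely $\calC_\gamma=\{T:\Ex_\infty T\ge\gamma\}$.

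\medskip
\noindent\textbf{Delay Criterion.} Procedures are compared by Lorden's delay \cite{Lorden},
\[
\delay{T}=\sup_{\nu\ge1}\operatorname{ess\,sup}\Ex_\nu\big((T-\nu+1)^+\mid\calF_{\nu-1}\big).
\]
The benchmark is Lorden's lower bound, which we use in the following quantitative form.

\begin{lemma}\label{lem:lower}
As $\gamma\to\infty$,
\[
\inf_{T\in\calC_\gamma}\delay{T}\ge\frac{\log\gamma}{I}-O(\log\log\gamma).
\]
\end{lemma}
\begin{proof}
See Appendix~\ref{app:lower}.
\end{proof}

\subsection{Prediction loss and drift}

Let $\phat_n$ be a density determined by $\calF_{n-1}$. Its log-likelihood ratio and its conditional KL-loss are
\[
\lhat_n=\log\frac{\phat_n(X_n)}{q(X_n)},\qquad r_n=\KL{p}{\phat_n}\ge0.
\]
For $n\ge\nu$,
\begin{equation}\label{eq:drift}
\Ex_\nu\Big(\log\frac{p(X_n)}{\phat_n(X_n)}\,\Big|\,\calF_{n-1}\Big)=r_n,
\qquad
\Ex_\nu(\lhat_n\mid\calF_{n-1})=I-r_n.
\end{equation}
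The negative part of the first logarithm is at most $\phat_n(X_n)/p(X_n)$, which has mean at most one. Expectations of sums of such logarithms may therefore be taken term by term.

\section{The PM-CuSum procedure and its delay}\label{sec:pm}

We recall the construction of \cite{HPK}. For each $w$ in a finite set $\calW$, a predictive density $\phat_n^{(w)}$ is computed from $X_{n-w},\dots,X_{n-1}$. For $n\le w$, any density determined by $\calF_{n-1}$ may be used. Given $\calF_{n-1}$-measurable probability weights $\pi_n^{(w)}$ and a threshold $b>0$, the procedure is
\[
\phat_n=\sum_{w\in\calW}\pi_n^{(w)}\phat_n^{(w)},\qquad
S_n=S_{n-1}^++\lhat_n,\quad S_0=0,\qquad
T_b=\inf\{n\ge1:S_n>b\}.
\]
All recursions are understood to continue after the alarm. The false alarm guarantee is standard; compare \cite[Lemma 3.1]{HPK} and \cite{SRR}.

\begin{lemma}\label{lem:arl}
We have $\Ex_\infty T_b\ge e^b$. In particular, $T_b\in\calC_\gamma$ for $b=\log\gamma$.
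\end{lemma}
\begin{proof}
See Appendix~\ref{app:arl}.
\end{proof}

\subsection{The weights}

Starting from any probability vector, the weights follow the Fixed Share update
\begin{equation}\label{eq:fs}
\pi_{n+1}^{(w)}=(1-\alpha)\,\pi_n^{(w)}\,\frac{\phat_n^{(w)}(X_n)}{\phat_n(X_n)}+\frac{\alpha}{|\calW|},
\end{equation}
where the ratio is read as one if $\phat_n(X_n)=0$. The parameters are those of \cite{HPK}:
\begin{equation}\label{eq:param}
b=\log\gamma,\qquad \alpha=1/b,\qquad \calW=\{2,4,\dots,2^{\lceil\log_2b\rceil}\}.
\end{equation}
We take $b\ge2$ from now on. The largest window is at least $b$ and less than $2b$.

\subsection{The predictive distributions}

The following two assumptions are those of \cite{HPK}. Their constants do not depend on $n$, $w$, $\nu$ or $b$.

\begin{assumption}\label{as:kl}
For some $0<\beta\le1$ and $C_1<\infty$, and all $n>w$,
\[
\Ex_1\Big(\log\frac{p(X_n)}{\phat_n^{(w)}(X_n)}\Big)\le\frac{C_1}{w^\beta}.
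\]
\end{assumption}

\begin{assumption}\label{as:mrl}
For some $C_2<\infty$ and all $n\ge\nu$, almost surely,
\[
\sup_{s\ge0}\Ex_\nu\big(\lhat_n-s\mid\lhat_n\ge s,\ \calF_{n-1}\big)\le C_2.
\]
\end{assumption}

Multiplying by $\Pb_\nu(\lhat_n\ge s\mid\calF_{n-1})$ and letting $s\downarrow y$ puts Assumption~\ref{as:mrl} in the form that we use:
\begin{equation}\label{eq:mrl}
\Ex_\nu\big((\lhat_n-y)^+\mid\calF_{n-1}\big)\le C_2\,\Pb_\nu(\lhat_n>y\mid\calF_{n-1})
\qquad\text{for all }y\ge0.
\end{equation}
The cost of one epoch will be
\begin{equation}\label{eq:R}
R:=\sum_{w\in\calW}\Big(C_1w^{1-\beta}+\log(16\,b\,|\calW|)\Big)=
\begin{cases}
O((\log b)^2), & \beta=1,\\
O(b^{1-\beta}), & 0<\beta<1.
\end{cases}
\end{equation}
These orders hold because $|\calW|=O(\log b)$ and, for $\beta<1$, the numbers $w^{1-\beta}$ increase geometrically to at most $(2b)^{1-\beta}$.

\begin{theorem}[Halme, Poor and Koivunen \cite{HPK}]\label{thm:main}
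Let the parameters be given by \eqref{eq:param}. For every $P\in\calP$ for which Assumptions~\ref{as:kl} and \ref{as:mrl} hold, as $\gamma\to\infty$,
\begin{equation}\label{eq:main}
\delay{T_b}=\frac{\log\gamma}{\KL{p}{q}}+
\begin{cases}
O((\log\log\gamma)^2), & \beta=1,\\
O((\log\gamma)^{1-\beta}), & 0<\beta<1.
\end{cases}
\end{equation}
Moreover, $T_b$ is first-order asymptotically optimal in $\calC_\gamma$.
\end{theorem}
\begin{proof}
See Appendix~\ref{app:main}.
\end{proof}

The proof gives the explicit bound
\begin{equation}\label{eq:explicit}
\delay{T_b}\le\frac{b+R+C_2+2I}{I-R/b}\qquad\text{whenever }R<Ib,
\end{equation}
without presupposing that the delay is finite.

Three ingredients are shared with \cite{HPK}: the comparison with window $w$ at lags between $w$ and $2w$, Wald's treatment of the overshoot \cite{Wald}, and a final inequality that is linear in the delay. The telescoping of the weights is the usual argument for Fixed Share \cite{HW,AKCV}. The simplification comes from estimating the loss of the mixture before any stopping time is introduced, and from restarting the comparison in every epoch. This replaces Lemmas A.1 and A.2 of \cite{HPK}, which make up most of the original proof, by Lemma~\ref{lem:epoch} and the count \eqref{eq:loss} below. The restarts occur only in the analysis, and the procedure is unchanged.

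\section{Conclusion}\label{sec:conclusion}

We have reproved the delay theorem for PM-CuSum by a direct count. Each post-change observation contributes $I$ to the statistic on average, prediction costs at most $R$ per epoch, and the alarm requires an expected total of at most $b+C_2$. The weights and the loss rates of the predictors enter only through the cost of an epoch. To analyze another aggregation rule, as proposed in \cite{HPK}, it therefore suffices to bound that cost. We do not address whether the order $(\log\log\gamma)^2$ is sharp for PM-CuSum.

\appendix
\section{Proofs}

\subsection{Proof of Lemma~\ref{lem:lower} (lower bound on the delay)}\label{app:lower}

We combine Wald's change of measure argument \cite{Wald} with summation over the change-point, as in \cite{Moustakides}. We claim that
\begin{equation}\label{eq:lower}
\delay{T}\le\Delta<\infty\quad\Longrightarrow\quad\Ex_\infty T\le\Delta e^{1+I\Delta}.
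\end{equation}
Truncating $T$ does not increase its delay, so by monotone convergence we may assume that $T$ is bounded. Put $\tau_\nu=T-\nu+1$ and $\Lambda_\nu=\sum_{n=\nu}^T\log(p(X_n)/q(X_n))$. The event $\{T\ge\nu\}\in\calF_{\nu-1}$ has the same probability under $\Pb_\nu$ and $\Pb_\infty$. When this probability is positive, a change of measure, Jensen's inequality and Wald's identity give
\[
\Ex_\infty(e^{-\tau_\nu/\Delta}\mid T\ge\nu)
\ge\Ex_\nu(e^{-\tau_\nu/\Delta-\Lambda_\nu}\mid T\ge\nu)
\ge e^{-(1/\Delta+I)\,\Ex_\nu(\tau_\nu\mid T\ge\nu)}
\ge e^{-1-I\Delta}.
\]
Multiplying by $\Pb_\infty(T\ge\nu)$ and summing over $\nu$ proves \eqref{eq:lower}:
\[
e^{-1-I\Delta}\,\Ex_\infty T\le\Ex_\infty\sum_{\nu=1}^Te^{-\tau_\nu/\Delta}\le\sum_{k\ge1}e^{-k/\Delta}\le\Delta.
\]
Thus, if $T\in\calC_\gamma$ has delay $\Delta\le I^{-1}\log\gamma$, then $I\Delta\ge\log\gamma-1-\log(I^{-1}\log\gamma)$. The lemma follows. \qed

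\subsection{Proof of Lemma~\ref{lem:arl} (ARL)}\label{app:arl}

We have $\Ex_\infty(e^{S_n}\mid\calF_{n-1})\le e^{S_{n-1}^+}\le e^{S_{n-1}}+1$ and $\Ex_\infty e^{S_1}\le1$. Hence $\{e^{S_n}-n\}_{n\ge1}$ is a supermartingale with non-positive mean. Stopping it at $\min\{T_b,N\}$ gives $e^b\,\Pb_\infty(T_b\le N)\le\Ex_\infty T_b$. If $\Ex_\infty T_b$ is finite, the left side tends to $e^b$ as $N\to\infty$. Otherwise there is nothing to prove. \qed

\subsection{Proof of Theorem~\ref{thm:main}}\label{app:main}

Let $L=\sum_{w\in\calW}w$, so that $L\ge b$. Since the windows are dyadic, the intervals $[t+w,t+2w)$, $w\in\calW$, partition the \emph{epoch}
\[
J_t=[t+2,\;t+2+L).
\]

\begin{lemma}[KL-loss of an epoch]\label{lem:epoch}
Under Assumption~\ref{as:kl}, for every $t\ge\nu$,
\[
\Ex_\nu\Big(\sum_{n\in J_t}r_n\,\Big|\,\calF_{t-1}\Big)\le R.
\]
\end{lemma}

\begin{proof}
Fix $w\in\calW$. Dropping the last term of \eqref{eq:fs} gives
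\[
\log\frac{p(X_n)}{\phat_n(X_n)}\le
\log\frac{p(X_n)}{\phat_n^{(w)}(X_n)}+\log\frac{\pi_{n+1}^{(w)}}{(1-\alpha)\,\pi_n^{(w)}}.
\]
Sum over $n\in[t+w,t+2w)$. For such $n$, the first term on the right depends only on $X_{n-w},\dots,X_n$, which are i.i.d.\ from $P$ and independent of $\calF_{t-1}$. Its conditional mean is therefore at most $C_1w^{-\beta}$. The second terms telescope to at most $\log(16\,b\,|\calW|)$, because the weights lie between $1/(b|\calW|)$ and $1$, and $(1-\alpha)^w\ge(1-1/b)^{2b}\ge1/16$. By \eqref{eq:drift}, this interval contributes at most $C_1w^{1-\beta}+\log(16\,b\,|\calW|)$. The sum over $w$ is $R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $\nu$ and an integer $N\ge\nu+2$. Write $\Ex$ and $\Pb$ for $\Ex_\nu$ and $\Pb_\nu$ conditioned on $\calF_{\nu-1}$, and put
\[
T=\min\{T_b,N\},\qquad x=\Ex(T-\nu+1)^+\le N.
\]
For $n\ge\nu+2$, Lemma~\ref{lem:epoch} with $t=n-2$ shows that $r_n$, and hence $\lhat_n$, is integrable. Since $\{T\ge n\}\in\calF_{n-1}$, equation \eqref{eq:drift} gives
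\begin{equation}\label{eq:balance}
I(x-2)\le\Ex\sum_{n=\nu+2}^TI=\Ex\sum_{n=\nu+2}^Tr_n+\Ex\sum_{n=\nu+2}^T\lhat_n.
\end{equation}

\emph{The losses.} The epochs $J_t$ with $t\in G:=\{\nu,\nu+L,\nu+2L,\dots\}$ partition $[\nu+2,\infty)$. The epoch $J_t$ contributes only on the event $\{T\ge t\}\in\calF_{t-1}$, and since $r_n\ge0$ we may then count all of it. By Lemma~\ref{lem:epoch} and $L\ge b$,
\begin{equation}\label{eq:loss}
\Ex\sum_{n=\nu+2}^Tr_n
\le\sum_{t\in G}\Ex\Big(\ind{T\ge t}\sum_{n\in J_t}r_n\Big)
\le R\sum_{t\in G}\Pb(T\ge t)\le R\Big(1+\frac xb\Big).
\end{equation}

\emph{The increments.} We have $\lhat_n\le S_n^+-S_{n-1}^+$, and $S_T^+\le b$ unless $T=T_b$. Hence
\begin{equation}\label{eq:gain}
\Ex\sum_{n=\nu+2}^T\lhat_n\le b+\sum_{n\ge\nu+2}\Ex\big((S_n-b)\ind{T_b=n}\big)\le b+C_2.
\end{equation}
For the last inequality, note that on $\{T_b\ge n\}$ the gap $y=b-S_{n-1}^+$ is non-negative and $\calF_{n-1}$-measurable, $S_n-b=\lhat_n-y$, and $T_b=n$ exactly when $\lhat_n>y$. So \eqref{eq:mrl} bounds the $n$th term by $C_2\,\Pb(T_b=n)$.

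Inserting \eqref{eq:loss} and \eqref{eq:gain} into \eqref{eq:balance} gives
\[
(I-R/b)\,x\le b+R+C_2+2I.
\]
This holds almost surely for every $\nu$ and $N$. Letting $N\to\infty$ proves \eqref{eq:explicit}. By \eqref{eq:R}, we have $R\ge\log b$ and $R=o(b)$, so $\delay{T_b}\le b/I+O(R)$. Together with Lemmas~\ref{lem:lower} and \ref{lem:arl}, this yields
\[
\frac bI-O(\log b)\le\inf_{T'\in\calC_\gamma}\delay{T'}\le\delay{T_b}\le\frac bI+O(R).
\]
With $b=\log\gamma$ and \eqref{eq:R}, both \eqref{eq:main} and first-order optimality follow.
\end{proof}

\section{Replacing the assumption on the overshoot}\label{app:overshoot}

Assumption~\ref{as:mrl} concerns the conditional law of the mixture increment after almost every history. In \cite[Appendix B]{HPK} it is suggested that second moment conditions should suffice, but the proposed route through nonlinear renewal theory is left incomplete. We obtain the result from \eqref{eq:loss} by the standard device of a concave Lyapunov function; see \cite{Lengler} for a survey.

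\begin{theorem}\label{thm:moment}
Let $Z_n=\log(p(X_n)/q(X_n))$. Theorem~\ref{thm:main} remains true if Assumption~\ref{as:mrl} is replaced by $\Ex_1[(Z_1^+)^2]<\infty$.
\end{theorem}

\begin{proof}
Keep the notation of Appendix~\ref{app:main}. We have $\lhat_n=Z_n+\log(\phat_n(X_n)/p(X_n))$ and $((\log u)^+)^2\le u$ for $u\ge0$. Therefore, for $n\ge\nu$,
\[
\Ex_\nu\big((\lhat_n^+)^2\mid\calF_{n-1}\big)\le v:=2\,\Ex_1[(Z_1^+)^2]+2.
\]
Put $c=v/I$ and, for $y\ge0$,
\[
f(y)=y+c+c\log(1+y/c),\qquad f'(y)=1+\frac{c}{y+c}\le2.
\]
Let $V_n=f(b-S_n^+)$ if $T_b>n$, and $V_n=0$ otherwise. Then $0\le V_n\le f(b)$.

Let $n\ge\nu+2$. On $\{T_b<n\}$ we have $V_n=V_{n-1}=0$. On $\{T_b\ge n\}$ put $y=b-S_{n-1}^+$, so that $V_{n-1}=f(y)$. Either $V_n=0$, or $0\le b-S_n^+\le y-\lhat_n$. Since $f$ is increasing and concave, in both cases $V_n\le(f(y)-f'(y)\lhat_n)^+$. The inequality $(u-a)^+\le(u^+)^2/(4a)$, with $a=f(y)\ge y+c$, now gives
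\[
V_n-V_{n-1}\le-f'(y)\lhat_n+\big(f'(y)\lhat_n-f(y)\big)^+
\le-f'(y)\lhat_n+\frac{(\lhat_n^+)^2}{y+c}.
\]
By \eqref{eq:drift} and $cI=v$, on $\{T_b\ge n\}$,
\[
\Ex_\nu(V_n-V_{n-1}\mid\calF_{n-1})\le-f'(y)(I-r_n)+\frac{v}{y+c}\le-I+2r_n.
\]
Sum over $\nu+2\le n\le N$ and apply \eqref{eq:loss}, which used only Assumption~\ref{as:kl}. The result is
\[
I(x-2)\le f(b)+2R\Big(1+\frac xb\Big).
\]
Since $f(b)=b+O(\log b)$, letting $N\to\infty$ gives $\delay{T_b}\le b/I+O(R)$. Lemmas~\ref{lem:lower} and \ref{lem:arl} complete the proof as before.
\end{proof}

\end{document}
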